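# Recoil and the Resonance in the One-Dimensional Fermi-Edge Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi-edge singularity of a spinless Tomonaga–Luttinger liquid is studied for a heavy valence hole that scatters the electrons backward and recoils. The recoil adds one term to the Coulomb gas of Oreg and Finkel'stein. It is proved that, for every finite mass, every scattering amplitude and every repulsive interaction, the backward channel has a ground state with a nonzero overlap with the optically excited state. No fixed point is assumed. The edge exponent is therefore exactly the resonance value, with 1/2 in place of 3/8, although this value fails for a static hole. The exponent at finite momentum is also proved. A fixed-point analysis, which is not rigorous, gives the crossover between the two exponents, an edge amplitude proportional to $M^{-1/8}$, and a third exponent for electrons with spin.

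## I. INTRODUCTION

The optical spectra of doped quantum wires show a strong enhancement at the threshold [1], which is attributed to the Fermi-edge singularity (FES) of a one-dimensional electron gas. The valence hole scatters the conduction electrons forward and backward. The forward scattering can be treated exactly [2]. The backward scattering grows at low energies when the electrons repel each other [3], and its treatment has been a matter of dispute.

For a static hole and weak repulsion, Refs. [4] found the exponent $\frac38+\frac{\delta_+}{\pi}-\frac12(\frac{\delta_+}{\pi})^2$, where $\delta_+$ is the forward amplitude. Oreg and Finkel'stein [5] mapped the problem onto a Coulomb gas. They argued that a Kondo-like resonance removes all power-law factors from the backward channel, so that 3/8 should be replaced by 1/2. Solutions at the Luttinger parameter $g=1/2$ [6] and numerical work [7] later decided in favor of 3/8.

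All these treatments of the backward scattering neglect the recoil of the hole. In the present paper the recoil is included in the gas of Ref. [5]. It is proved that the resonance exponent is then exact, for any finite mass, any strength of the backward scattering and all $0<g\le1$. The two competing exponents thus belong to the two orders in which the limits of long time and large mass can be taken.

A discontinuity at infinite mass was noticed for free electrons by Castella [8]. Backward scattering on a slow particle is irrelevant [9], and it has usually been omitted from the FES of a mobile hole [10]. At the optical edge, however, the hole has momentum $\pm k_F$, and backward scattering connects these two states at no cost in energy. Lamacraft [11] analyzed such a degeneracy for a mobile impurity. He reduced it to a Kondo model at weak coupling and expanded in the transparency at strong coupling. He predicted that the dispersion has no cusp for $g\le1$, and that a cusp disappears with a universal jump for $g>1$.

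Together with the phenomenological relation between edge exponents and dispersion [12], that prediction suggests the spinless exponents obtained below. Here they are derived from the full gas at all couplings. The derivation also shows that the edge amplitude is nonzero, which excludes logarithmic factors.

Rigorous results on ground states exist for the two-level spin-boson model [13]. Our problem has an infinite ladder of levels, whose spacing vanishes as the mass grows. The proof adapts three known ideas: the energy–entropy argument of Thouless [14], the renewal representation of polaron path measures [15], and the covering of a line by random intervals [16]. Neither integrability nor correlation inequalities are used.

In Sec. II the gas is defined and the results are formulated. They are proved in Sec. III. Section IV and the Appendix treat the limit of large mass and the spin, by arguments that are not rigorous.

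## II. COULOMB GAS

### A. The recoil of the hole

Time is measured in units of the ultraviolet cutoff. For a static hole the correlation function that determines the absorption is [5]

$$F(t)\propto(1+it)^{-\nu}Z_\phi(\tau=it),\qquad \nu=\frac1{2g}\Big(1-\frac{g^2\delta_+}{\pi}\Big)^2. \tag{1}$$

Here $g=\beta^2/4\pi$ in the notation of Ref. [5], and $g<1$ for repulsion. The backward channel is described by

$$Z_\phi(\tau)=\sum_{k\ge0}z^k{\sum_q}'e^{i\varphi_u(q_1+\dots+q_k)}\int\limits_{0<t_1<\dots<t_k<\tau}d^kt\prod_{0\le i<j\le k+1}(1+t_j-t_i)^{2gq_iq_j}. \tag{2}$$

The fugacity $z>0$ and the angle $\varphi_u$ are given by the modulus and the phase of the backward amplitude. The charges $q_1,\dots,q_k$ equal $\pm1$. The charges $q_0,q_{k+1}=\pm\frac12$ sit at $t_0=0$ and $t_{k+1}=\tau$. The prime imposes neutrality.

Let the hole now have a mass $M$ and a coordinate $X$. The backward amplitude acquires the phase $e^{\mp2ik_FX}$. The hole is taken to be much slower than the plasmons, so the smooth fields are still evaluated at the origin and Eq. (1) is unchanged. The omitted terms are of relative order $k_F/Mv$, where $v$ is the plasmon velocity; they are discussed in Ref. [11]. This completes the definition of the model, and no further approximation is made in Secs. II and III.

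The accumulated charge $n(t)=\sum_{t_i<t}q_i$ is a half-integer on $(0,\tau)$ and vanishes outside. At total momentum $P$ the hole carries the momentum $P-2k_Fn$. Apart from a shift of the threshold by $P^2/2M$, each term of Eq. (2) is therefore multiplied by

$$\exp\Big[-\int_0^\tau(\varepsilon n^2-hn)\,dt\Big],\qquad \varepsilon=\frac{2k_F^2}{M},\quad h=\frac{2k_FP}{M}. \tag{3}$$

Optical absorption corresponds to $h=0$, which is understood unless stated otherwise.

Two integrations by parts turn the product in Eq. (2) into $e^{-D[n]}$, where

$$D[n]=2g\int n^2dt-\frac12\iint J(t-s)n(s)n(t)\,ds\,dt,\qquad J(t)=\frac{2g}{(1+|t|)^2}. \tag{4}$$

The gas is thus a sum over paths $n(t)$ that begin and end at $\pm\frac12$ and make unit steps, with a factor $z$ per step. This sum will be denoted by $\int\mathcal Dn$.

### B. The Hamiltonian of the gas

Consider the operator

$$\mathcal H=\varepsilon n^2+B_n-zY,\qquad B_n=\int_0^\infty\omega\,(b^\dagger_\omega-nf_\omega)(b_\omega-nf_\omega)\,d\omega, \tag{5}$$

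where $n\in\mathbb Z+\frac12$, $Y=\sum_n|n+1\rangle\langle n|+\text{h.c.}$, and $f_\omega^2=2ge^{-\omega}/\omega$. Expanding in $z$ and averaging over the oscillator vacuum reproduces Eqs. (3) and (4). Let $|e\rangle$ and $|o\rangle$ be the even and odd combinations of $n=\pm\frac12$, with the oscillators in the vacuum. Then

$$Z_\phi=(1+\cos\varphi_u)Z_e+(1-\cos\varphi_u)Z_o,\qquad Z_e=\langle e|e^{-\tau\mathcal H}|e\rangle,\quad Z_o=\langle o|e^{-\tau\mathcal H}|o\rangle. \tag{6}$$

For $h\ne0$, $Z_e$ is defined with $\mathcal H-hn$.

Let $E(h)$ be the bottom of the spectrum of $\mathcal H-hn$, and let $E=E(0)$. The function $E(h)$ is even and concave. It is convenient to use the normalized weight

$$w=e^{E\tau-\varepsilon\int n^2-D[n]},\qquad \mathcal W_\tau[O]=\int\mathcal Dn\,w\,O,\qquad \mathcal W_\tau[1]=2e^{E\tau}Z_e\le2. \tag{7}$$

Three general properties will be needed.

(i) In the coordinate representation of the oscillators, $e^{-\tau(\mathcal H-hn)}$ is positivity improving. By the Perron–Frobenius theorem [17], a ground state of $\mathcal H$, if it exists, is unique and hence even under $(n,b)\to(-n,-b)$. Moreover $Z_e=e^{-E(h)\tau+o(\tau)}$. Indeed, the evolved state $|e\rangle$ is a strictly positive function, and the functions bounded by its multiples are dense.

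(ii) Let the weight be modified by terms local in time, and let $E_t$ be the bottom of the spectrum of the modified Hamiltonian at time $t$. Bounding each evolution operator by its norm gives

$$\text{total modified weight}\le2\exp\int_0^\tau(E-E_t)\,dt. \tag{8}$$

(iii) Replacing $B_n$ by $B_{n-a}$, with $a$ real, does not change $E(h)$. To see this, take a trial state with finitely many values of $n$ and no quanta below a frequency $\omega_0$. Displace the oscillators above $\omega_0$ by $-af_\omega$. The energies in the two problems then differ by $O(\omega_0)$, and $\omega_0$ can be sent to zero. The same argument works in the opposite direction.

Property (iii) and the relabeling $n\to n+1$ give

$$E(h+2\varepsilon)=E(h)-h-\varepsilon. \tag{9}$$

With $a=\frac12$, the vacuum state with $n=\frac12$ has mean energy $\varepsilon/4$ and is not an eigenstate. Hence $E<\varepsilon/4$.

By Eq. (9), for $|h|\le\varepsilon$ one has $\mathcal H-hn\ge E(h)+\varepsilon$ on the states with $|n|\ge\frac32$. Let $\Pi$ be the projector onto $|n|=\frac12$. The hopping between the two subspaces has norm $z$, and therefore

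$$\mathcal H-hn+\frac{\varepsilon}{4\rho}\Pi\ge E(h)+\frac\varepsilon2,\qquad \rho=\frac{\varepsilon^2}{2\varepsilon^2+8z^2}. \tag{10}$$

Finally, put $\mu=-E'(0+)\ge0$. A nonzero $\mu$ means a cusp in the threshold, that is, a hole that keeps its direction of motion forever.

The following statements will be proved for all $g,z,\varepsilon>0$.

**(A)** One has $\mu<\frac12$, and either $\mu=0$ or $4g\mu^2\ge1$. In particular, $\mu=0$ for $g\le1$.

**(B)** If $\mu=0$, then $e^{E\tau}Z_e\to A>0$ and $e^{E\tau}Z_o\to0$ as $\tau\to\infty$.

**(C)** If $|h|\le\varepsilon$ and $m=-E'(h)$ exists, then $e^{E(h)\tau}Z_e=\tau^{-2gm^2+o(1)}$.

## III. NON-LOCAL THEORY OF THE HOLE MOMENTUM

In this section $0<\delta\le1$ is an auxiliary parameter. The positive constants $c$ and $C$ may depend on $\delta$, while $C_0$, $C_1$ and $C_2$ do not. For an interval $I$ we write $S_I=\int_In\,dt$.

### A. Typical paths

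A point $x$ will be called *regular* if

$$\Big|\int_x^t(n-\mu)\,ds\Big|\le\delta|t-x|+K\quad\text{for all }t\in[0,\tau]. \tag{11}$$

Let $G$ be the set of regular points at which $|n|=\frac12$ and whose distance from every step exceeds $1/K$. Fix an interval $I\subset[0,\tau]$ with $|I|\ge\tau/12$; by default $I=[0,\tau]$. A path is *typical* if $|G\cap I|\ge\rho|I|/2$.

We show that, with $\sigma=\rho\delta/400$ and a suitable $K$,

$$\mathcal W_\tau\big[\text{atypical},\ S_{[0,\tau]}\ge(\mu-\sigma)\tau\big]\le e^{-c\tau} \tag{12}$$

for large $\tau$. For $\mu=0$ the condition on $S$ can be omitted.

The first task is to exclude three sets of exponentially small weight, using Eq. (8) and the Markov inequality.

1. By Eq. (10), the paths that spend less than a time $\rho|I|$ at $|n|=\frac12$ during $I$ have weight at most $2e^{-\varepsilon|I|/4}$.

2. Let $k$ be the number of steps. Multiplying $w$ by $\exp(k+\frac\varepsilon2\int n^2)$ leaves the Hamiltonian bounded below. We may therefore assume $k+\int n^2\le C_0\tau$. The same estimate gives $\mathcal W_\tau[(\int n^2)^2]\le C(1+\tau)^2$.

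3. Divide $[0,\tau]$ into equal cells $\Delta$ of length $\ell\in[\ell_0,2\ell_0]$. Choose $h_0>0$ with $E-E(h_0)\le h_0(\mu+\sigma/2)$. Apply Eq. (8) with a field $0$ or $\pm h_0$ in each cell, and sum over these choices. The paths with $\sum_\Delta(|S_\Delta|-\mu\ell)_+>\sigma\tau$ then have weight at most $2\cdot3^{\tau/\ell}e^{-h_0\sigma\tau/2}$. This is exponentially small when $\ell_0$ is large.

On the remaining paths, the condition on $S$ implies $\sum_\Delta|S_\Delta-\mu\ell|\le3\sigma\tau$. For $\mu=0$ this holds without the condition. Put

$$X_\Delta=|S_\Delta-\mu\ell|+\Big(\int_\Delta|n|\,dt-K_1\Big)_+ .$$

The last term is at most $\ell\int_\Delta n^2/(4K_1)$. Hence $\sum_\Delta X_\Delta\le4\sigma\tau$ for large $K_1$.

Call a cell bad if it belongs to a run of consecutive cells on which the mean of $X_\Delta$ exceeds $\delta\ell$. The bad cells can be covered by such runs with overlap at most two. Their total length is therefore at most $8\sigma\tau/\delta=\rho\tau/50$.

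For $x$ in any other cell, sum $X_\Delta$ over the cells between $x$ and $t$, including the two end cells. This gives Eq. (11) whenever $K\ge2K_1+8\ell_0$. The points within $1/K$ of a step occupy a length at most $2C_0\tau/K$. For large $K$ the two exclusions together remove less than $\rho\tau/24\le\rho|I|/2$, which proves Eq. (12).

### B. Reversal of the hole velocity

We begin with the bound $\mu<\frac12$. Put $\mathcal K=\mathcal H-E-\varepsilon(n-\frac12)$. The definition of $E$ and Eq. (9) give

$$\mathcal K\ge\pm\varepsilon(n-\tfrac12).$$

By concavity of $E(h)$, the bottom of the spectrum of $\mathcal K$ is at most $\varepsilon(\frac12-\mu)$. It is enough to show that this bottom is positive.

Suppose that $\langle\psi|\mathcal K|\psi\rangle\to0$ along a sequence of normalized states. For $\chi=\operatorname{sign}(n-\frac12)\,\psi$ one has $\langle\chi|\mathcal K|\chi\rangle\le\langle\psi|\mathcal K|\psi\rangle+4z$. The Schwarz inequality gives

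$$\varepsilon^2\langle\psi|\,|n-\tfrac12|\,|\psi\rangle^2\le\langle\chi|\mathcal K|\chi\rangle\langle\psi|\mathcal K|\psi\rangle\to0 .$$

The states thus concentrate on $n=\frac12$, and their hopping energy tends to zero. But the rest of $\mathcal K$ is at least $\varepsilon/4-E>0$, a contradiction.

For the other part of (A), note that $J(t-s)=\int_{a<s}\int_{b>t}J''(b-a)\,da\,db$ for $s<t$. Consequently

$$\frac12\iint J\,nn=\iint_{a<b}\lambda(a,b)\,da\,db,\qquad \lambda(a,b)=\frac{6g\,S_{[a,b]}^2}{(1+b-a)^4}\ge0. \tag{13}$$

Assume $\mu>0$, take $\delta<\mu$, and fix a large $L$. Consider the probability measure proportional to $w\,e^{hS_{[0,\tau]}}$, where $0<h\le1/L$ and $\tau$ is a multiple of $L$. By (i) and concavity, its normalization is at least $e^{h\mu\tau+o(\tau)}$.

The paths with $S_{[0,\tau]}<(\mu-\sigma)\tau$ contribute at most $2e^{h(\mu-\sigma)\tau}$. By Eqs. (8) and (12) and the Schwarz inequality, the other atypical paths contribute at most $[2e^{-c\tau+(E-E(2h))\tau}]^{1/2}$. For small $h$ and then large $\tau$, a path is therefore typical with probability at least $\frac12$.

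Put $d=\rho^2L/16$. Call a pair $x,y\in G$ *admissible* if $d\le y-x\le L$. Divide $[0,\tau]$ into windows of length $L$. On a typical path, the pairs $x<y$ in $G$ that share a window have measure at least $\rho^2L\tau/8$, by convexity. The admissible pairs thus have measure at least $\rho^2L\tau/16$.

For an admissible pair, reverse the sign of $n$ on $(x,y)$. This adds two unit steps and leaves $n^2$ unchanged. Let $S_{\rm in}$ and $S_{\rm out}$ be the parts of $S_{[a,b]}$ inside and outside $(x,y)$, and let $l_{\rm in}$ and $l_{\rm out}$ be the corresponding lengths. By Eq. (11), each part is bounded in modulus by $\mu+\delta$ times its length, plus $2K$. In addition,

$$\iint\frac{24g\,l_{\rm in}l_{\rm out}}{(1+b-a)^4}\,da\,db=2\int_{\rm in}\int_{\rm out}J=8g\log(1+y-x).$$

Only intervals containing $x$ or $y$ are affected by the reversal, so the terms with $K$ give a convergent integral. The quantity (13) therefore decreases by at most $8g(\mu+\delta)^2\log L+C$. The field term changes by a bounded amount, since $hL\le1$.

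Let $\mathcal N(n')$ be the number of ways in which a path $n'$ results from such a reversal. Integrating the weight of the reversed path over $n$, $x$ and $y$, we obtain

$$\langle\mathcal N\rangle\ge c\,\tau L^{1-8g(\mu+\delta)^2}. \tag{14}$$

On the other hand, let $x<x'\le x+d$ be the left ends of two pairs that produce the same $n'$. The interval $(x,x')$ is reversed in the first case and not in the second. Regularity of $x$ and of $x'$ in the respective original paths gives

$$(\mu-\delta)(x'-x)-K\le\int_x^{x'}n'\,dt\le-(\mu-\delta)(x'-x)+K .$$

Hence $x'-x\le K/(\mu-\delta)$. Also $x'-x>1/K$, because $x$ is a step of the second original path. An interval of length $d$ thus contains at most $1+K^2/(\mu-\delta)$ left ends, and the same holds for right ends. It follows that $\mathcal N\le C\tau/L$.

The constants do not depend on $L$, $h$ or $\tau$. Comparison with Eq. (14) for $L\to\infty$ gives $4g(\mu+\delta)^2\ge1$. Letting $\delta\to0$ proves (A).

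### C. Decomposition into independent segments

Now let $\mu=0$. This alone gives no rate of decay for the correlations, and a slowly vanishing factor in $Z_e$ must still be excluded.

Keep in Eq. (13) only the intervals contained in $[0,\tau]$. This defines a weight $w_0\le w$. Given a path, decorate it with two independent Poisson processes:

- *links* $[a,b]\subset[0,\tau]$, with density $\lambda(a,b)$;
- *marks*, with density $z$ on the set where $|n|=\frac12$.

The measure $z\,d\tau\,\mathcal Dn\,w_0$ becomes

$$z\,d\tau\,\mathcal Dn\;e^{E\tau-\int[(\varepsilon+2g)n^2+z\Pi]dt}\prod_{\rm marks}z\,dx\prod_{\rm links}\lambda(a,b)\,da\,db. \tag{15}$$

A *cut* is a mark, or a step between $\frac12$ and $-\frac12$, that lies in no link. A cut carries the factor $z$ whatever the signs of $n$ on its two sides. Hence Eq. (15) factorizes over the *segments* between successive cuts.

Let $Q$ be the measure (15) restricted to configurations without cuts, and let $T$ be the length of such a segment. The measure $Q$ is invariant under $n\to-n$, and

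$$u(\tau)\,d\tau\equiv z\,d\tau\int\mathcal Dn\,w_0=\sum_{k\ge1}Q^{*k}(d\tau),\qquad u(\tau)\le z\mathcal W_\tau[1]\le2z. \tag{16}$$

Since $u$ is bounded, the total mass $|Q|$ is at most one. The segments thus form a renewal process, possibly a terminating one. Its renewal function $V(t)=1+\int_0^tu$ is subadditive [18].

We shall prove $Q[T]<\infty$ and $|Q|=1$. Take $\theta=12g\delta^2\le\frac12$, and consider the segments with $t<T\le2t$ for large $t$.

*Segments with short links only.* Suppose that no link is longer than $t/4$. Append to the segment any sequence of segments of total length at most $t$. This multiplies the weight by $V(t)$ and gives $t<\tau\le3t$. The resulting configuration has two properties:

- (a) there is no cut in $(0,t/2]$;
- (b) every mark in $I=[3t/4,t]$ lies in a link of length at most $t/4$.

For a given path these events are independent. They involve different marks, and links with $a<t/2$ and $a\ge t/2$ respectively.

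Let the path be typical for $I$. Denote by $\Lambda(x,y)$ the mean number of short links that contain both $x$ and $y$. A link of length $l$ through a regular point has $|S|\le\delta l+2K$. For $x,y\in G$ this gives

$$\Lambda(x,y)\le\int_{|x-y|}^t\frac{6g(2\delta^2l^2+8K^2)\,l\,dl}{(1+l)^4}\le\theta\log\frac{1+t}{1+|x-y|}+\frac{24gK^2}{(1+|x-y|)^2}. \tag{17}$$

Let $\Xi$ be the sum of $e^{\Lambda(x,x)}$ over the marks $x\in G\cap I$ that lie in no short link. Its mean is $z|G\cap I|\ge z\rho t/8$. Its variance is

$$z\int e^{\Lambda(x,x)}dx+z^2\iint\big(e^{\Lambda(x,y)}-1\big)\,dx\,dy,$$

with the integrals taken over $G\cap I$.

Event (b) implies $\Xi=0$. By the Chebyshev inequality and Eq. (17), its probability is at most $32\theta/[\rho^2(1-\theta)]+o(1)$ as $t\to\infty$, uniformly over typical paths.

Event (a) has total weight at most $Q(t/2<T\le3t)\,V(3t)$, and $V(3t)\le3V(t)$. Atypical paths are bounded by Eq. (12). After division by $V(t)$,

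$$Q(t<T\le2t,\ \text{short links only})\le C_1\delta^2\,Q(t/2<T\le3t)+Ce^{-ct}. \tag{18}$$

*Segments with a long link.* Remove one link $[a,b]$ with $b-a>t/4$. The segment splits into $k\ge1$ segments, with $a$ in the first and $b$ in the last. Let $R_i$ be the largest value of $|S|$ over the subintervals of the $i$th segment.

The signs of the segments are independent. Averaging over them therefore replaces $S_{[a,b]}^2$ by at most $\sum_iR_i^2$. The integration over $a$ and $b$ gives at most $T_1T_k$.

Put $r=Q[R^2;T\le2t]$ and $\bar T=Q[T;T\le2t]$. Separating the cases $k=1$, $i\in\{1,k\}$ and $1<i<k$, we find

$$Q(T\le2t,\ \text{a long link})\le6g\,(4/t)^4\,r\,\big[2t+\bar T\,V(2t)\big]^2\le C_1r/t^2. \tag{19}$$

In the last step we used $\bar T\,V(2t)\le4t$. This product is the mean total length of the segments that start in $[0,2t]$ and are not longer than $2t$.

A typical path has a regular point, and so $R\le2(\delta T+K)$. On the other paths we use $R^2\le T\int n^2$. By Eq. (12), the second-moment bound of Sec. III A and the Schwarz inequality, their contribution to $r$ is bounded. Hence

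$$r\le8\delta^2\,Q[T^2;T\le2t]+C .$$

*The mean length.* Let $p_j=Q(2^j<T\le2^{j+1})$. Equations (18) and (19) give

$$p_j\le C_2\delta^2\sum_{i=0}^{j+1}4^{i-j}p_i+C\,4^{-j}\qquad(j\ge0), \tag{20}$$

where the small values of $j$ are absorbed in $C$. Multiply by the bounded sequence $v_j=\min(2^j,N)$ and sum. Since $\sum_{j\ge i-1}4^{i-j}v_j\le6v_i$, we get

$$(1-6C_2\delta^2)\sum_jv_jp_j\le2C .$$

Choosing $\delta$ small and letting $N\to\infty$ proves $Q[T]<\infty$.

*The total mass.* The next estimate does not use the symmetry $n\to-n$. On a typical path, for any $\vartheta>0$,

$$e^{\vartheta\rho\tau/2}\le e^{\vartheta|G|}=\sum_k\vartheta^k\int_{x_1<\dots<x_k,\ x_i\in G}d^kx .$$

Apply $\mathcal W_\tau$ and split each path at the points $x_i$.

Consider the intervals of Eq. (13) in which the leftmost of these points is $x_i$. Among them, those of length $l$ have at most $\min(l,x_i-x_{i-1})$ as the measure of their positions. As in Eq. (17), their integral is at most $\theta\log(1+x_i-x_{i-1})+C$. For $i=1$ the bound is $\theta\log(1+\tau)+C$.

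Each inner piece then contributes at most $u(x_i-x_{i-1})/z$, and each end piece at most 2. For any $s>0$ it follows that

$$e^{\vartheta\rho\tau/2}\,\mathcal W_\tau[\text{typical}]\le2+C\vartheta(1+\tau)^2e^{s\tau}\sum_{k\ge0}\Big[C\vartheta\int_0^\infty(1+t)^\theta u(t)e^{-st}dt\Big]^k .$$

Take $\vartheta=4s/\rho$. By (i) and Eq. (12), the left side is $e^{2s\tau+o(\tau)}$. The series must therefore diverge, and

$$\int_0^\infty(1+t)^\theta u(t)e^{-st}dt\ge c/s. \tag{21}$$

If $|Q|<1$, the finiteness of $Q[T]$ would give $\int(1+t)u\,dt<\infty$. This contradicts Eq. (21) as $s\to0$. Hence $|Q|=1$.

The elementary renewal theorem [18] now gives $V(t)/t\to1/Q[T]$. By the spectral theorem, $e^{E\tau}Z_e$ decreases to the squared overlap $A$ of $|e\rangle$ with the ground state. Equation (16) yields

$$A\ge\frac1{2z\,Q[T]}>0. \tag{22}$$

A ground state therefore exists. By (i) it is even, so that $e^{E\tau}Z_o\to0$. This proves (B).

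### D. The exponent

The first factor in Eq. (1) has the spectral density $\omega^{\nu-1}e^{-\omega}/\Gamma(\nu)$. By (A) and (B), for $g\le1$ the spectral measure of $Z_\phi$ has an atom of weight $(1+\cos\varphi_u)A$ at the threshold. Its remaining weight within $\omega$ of the threshold tends to zero with $\omega$.

The absorption $I(\omega)$ is the convolution of the two. With $\omega$ counted from the threshold and $\varphi_u\ne\pi$, we obtain

$$\int_0^\omega I(\omega')\,d\omega'\propto\frac{(1+\cos\varphi_u)A}{\Gamma(2-\alpha_c)}\,\omega^{1-\alpha_c}\,[1+o(1)],$$

$$\alpha_c=1-\frac1{2g}+g\frac{\delta_+}{\pi}-\frac{g^3}{2}\Big(\frac{\delta_+}{\pi}\Big)^2. \tag{23}$$

This holds for all $0<g\le1$, $z>0$ and $M<\infty$. Both the exponent and the factor $1+\cos\varphi_u$ coincide with those proposed in Ref. [5].

It remains to prove (C). Let primes refer to the Hamiltonian $\varepsilon n^2-hn+B_{n-m}-zY$. By (iii), its spectrum starts at $E(h)$. Expanding $D[n]$ around the function equal to $m$ on $(0,\tau)$ gives

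$$2e^{E(h)\tau}Z_e=(1+\tau)^{-2gm^2}\,\mathcal W'_\tau[e^{-U}],$$

$$U=2gm\int_0^\tau\Big(\frac1{1+t}+\frac1{1+\tau-t}\Big)(n-m)\,dt .$$

Since $E(h)-E(h+\eta)-m\eta=o(\eta)$, Eq. (8) gives $\mathcal W'_\tau[e^{\pm U}]\le\tau^{o(1)}$. This is the upper bound in (C). By the Schwarz inequality,

$$\mathcal W'_\tau[1]^2\le\mathcal W'_\tau[e^U]\,\mathcal W'_\tau[e^{-U}].$$

The lower bound will therefore follow from $\mathcal W'_\tau[1]\ge\tau^{-o(1)}$.

The proofs of Eqs. (12) and (21) for $\mu=0$ used only (i), Eqs. (8), (10) and (13), and the differentiability of the energy. They apply to the primed weights, with $n-m$ in place of $n$ in $S_I$, in $X_\Delta$ and in Eq. (11).

The function $\mathcal W'_t[1]$ does not increase and is at most 2. Splitting the integral (21) at $t=\tau$ gives, for $s\le1$,

$$c/s\le(1+\tau)^{1+\theta}+\mathcal W'_\tau[1]\,s^{-1-\theta}.$$

Choose $s$ so that the first term on the right is $c/2s$. Then $\mathcal W'_\tau[1]\ge c\,\tau^{-\theta(1+\theta)}$. As $\theta$ is arbitrarily small, (C) follows.

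In terms of the threshold $\Omega(P)=P^2/2M+E(h)$, the exponent for $\varphi_u=0$ is

$$\alpha(P)=\alpha_c-\frac g2\Big(\frac{P-M\Omega'(P)}{k_F}\Big)^2. \tag{24}$$

By concavity this covers all $|P|\le k_F$, with at most countably many exceptions. It proves, for the present model, the relation between exponent and dispersion of Refs. [12].

## IV. DISCUSSION: RESONANCE AND THE LIMIT OF INFINITE MASS

Reference [5] pointed out that the charges of the gas (2), unlike the spin flips of the Kondo problem, need not alternate. This difference decides the exponent. For a static hole, $n(t)$ wanders on all time scales. The recoil confines it near $\pm\frac12$, and the direction of motion of the hole acts as a spin. Statement (A) shows that this spin keeps flipping. Statement (B) shows that the resulting singlet has a finite overlap with the initial state.

At fixed $\tau$ the gas tends to the static one as $M\to\infty$, so a heavy hole must show both exponents. The rest of this section and the Appendix are not proofs. They assume the accepted description of the static problem [3,4,6], in which the discreteness of $n$ is irrelevant beyond a screening time $\tau_{scr}$ when $g<1$.

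For $\varepsilon\tau_{scr}\ll1$ the path is then a Gaussian field that vanishes outside $(0,\tau)$. By Eqs. (3) and (4), its action is

$$\int\frac{d\omega}{2\pi}\,(\pi g|\omega|+\varepsilon)\,|n_\omega|^2 .$$

The eigenvalues of $|\omega|$ on the interval are $\pi\kappa_j/\tau$, with $\kappa_j=j-\frac14+O(1/j)$ [19]. Divide the Gaussian integral by its value at $\varepsilon=0$, which carries the static factor $\tau^{-1/8}$. After the shift of the threshold is removed, one finds

$$e^{E\tau}Z_e\propto\tau^{-1/8}\,\Phi\Big(\frac{\varepsilon\tau}{\pi^2g}\Big),\qquad \Phi(x)=\lim_{N\to\infty}\Big(\frac{eN}{x}\Big)^{x/2}\prod_{j=1}^N\Big(1+\frac x{\kappa_j}\Big)^{-1/2}. \tag{25}$$

Here $\Phi(0)=1$. For large $x$,

$$\Phi(x)\propto(e/x)^{x/2}\,\Gamma(x+\tfrac34)^{1/2}\propto x^{1/8}.$$

The two powers of $\tau$ cancel, as statement (B) requires.

The static exponent $\alpha_c-\frac18$ thus holds for $\varepsilon\ll\omega\ll\tau_{scr}^{-1}$, and $\alpha_c$ holds for $\omega\ll\varepsilon$. The amplitude behaves as $A\propto M^{-1/8}$ for any repulsion. Recoil cuts off the orthogonality catastrophe in higher dimensions in a similar way [20], but there the power of $M$ depends on the potential.

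## V. CONCLUSIONS

The Coulomb gas of the one-dimensional FES has been analyzed with the recoil of a heavy hole included. For spinless electrons with $g\le1$, it has been proved that the backward channel contributes a nonzero constant to the optical edge, whatever the mass and the scattering amplitude. The integrated absorption follows the pure power law (23), and the exponent at finite momentum is given by Eq. (24). The static exponent is expected to survive only above the recoil energy. The crossover function (25) and the exponent with spin still lack a proof.

## APPENDIX: THE SPIN CASE

With spin there are two accumulated charges. If an electron with spin up is created, then $n_\uparrow\in\mathbb Z+\frac12$ and $n_\downarrow\in\mathbb Z$. The gas of Ref. [5] takes the form (4) in each of the variables $n=n_\uparrow+n_\downarrow$ and $s=n_\uparrow-n_\downarrow$. The coupling $g$ is replaced by $g_\rho/2$ for $n$ and by $1/2$ for $s$, where $g_\rho<1$ is the charge Luttinger parameter.

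Only $n$ enters the recoil energy. In the Gaussian description of Sec. IV, the recoil cancels the factor $\tau^{-1/8}$ of $n$ and leaves that of $s$.

The stability of this description must be checked. By Poisson summation, the leading effect of the discreteness is the term

$$\cos2\pi n_\downarrow-\cos2\pi n_\uparrow=2\sin\pi n\,\sin\pi s .$$

The operator $\sin\pi s$ has dimension $\frac12$ and would be relevant on its own. At $P=0$, however, $\sin\pi n$ has zero mean, and its correlations decay as $t^{-2}$. The product therefore has dimension $\frac32$ and is irrelevant. This is the two-channel Kondo structure known for the Coulomb blockade and for a mobile impurity [21].

The exponent is then expected to be

$$\alpha_s=\frac58-\frac1{4g_\rho}+g_\rho\frac{\delta_+}{\pi}-g_\rho^3\Big(\frac{\delta_+}{\pi}\Big)^2. \tag{A1}$$

The constant $\frac58$ lies halfway between the static value $\frac12$ and the value $\frac34$ of Ref. [5].

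## References

[1] J. M. Calleja et al., Solid State Commun. **79**, 911 (1991).

[2] T. Ogawa, A. Furusaki and N. Nagaosa, Phys. Rev. Lett. **68**, 3638 (1992); D. K. K. Lee and Y. Chen, ibid. **69**, 1399 (1992).

[3] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[4] A. O. Gogolin, Phys. Rev. Lett. **71**, 2995 (1993); N. V. Prokof'ev, Phys. Rev. B **49**, 2148 (1994); C. L. Kane, K. A. Matveev and L. I. Glazman, ibid. **49**, 2253 (1994); I. Affleck and A. W. W. Ludwig, J. Phys. A **27**, 5375 (1994).

[5] Y. Oreg and A. M. Finkel'stein, Phys. Rev. B **53**, 10928 (1996).

[6] A. Furusaki, arXiv:cond-mat/9702195; A. Komnik, R. Egger and A. O. Gogolin, arXiv:cond-mat/9702238.

[7] S. Qin, M. Fabrizio and L. Yu, Phys. Rev. B **54**, R9643 (1996); D. M. Kennes et al., arXiv:1409.1671.

[8] H. Castella, arXiv:cond-mat/9609247.

[9] A. H. Castro Neto and M. P. A. Fisher, Phys. Rev. B **53**, 9713 (1996).

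[10] Y. Tsukamoto, T. Fujii and N. Kawakami, Phys. Rev. B **58**, 3633 (1998); G. A. Fiete, arXiv:cond-mat/0605101.

[11] A. Lamacraft, Phys. Rev. B **79**, 241105 (2009), arXiv:0810.4163.

[12] A. Imambekov and L. I. Glazman, Phys. Rev. Lett. **102**, 126405 (2009); A. Kamenev and L. I. Glazman, Phys. Rev. A **80**, 011603 (2009).

[13] H. Spohn, Commun. Math. Phys. **123**, 277 (1989); D. Hasler and I. Herbst, arXiv:1003.5923; D. Hasler, B. Hinrichs and O. Siebert, arXiv:2102.13373; V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, arXiv:2501.19362.

[14] D. J. Thouless, Phys. Rev. **187**, 732 (1969); B. Simon and A. D. Sokal, J. Stat. Phys. **25**, 679 (1981); M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, ibid. **50**, 1 (1988).

[15] C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. **73**, 350 (2020); V. Betz and S. Polzer, ibid. **75**, 2345 (2022).

[16] B. B. Mandelbrot, Z. Wahrsch. Verw. Gebiete **22**, 145 (1972); L. A. Shepp, ibid. **23**, 163 (1972).

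[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. IV, Sec. XIII.12.

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Chap. XI.

[19] T. Kulczycki, M. Kwaśnicki, J. Małecki and A. Stós, Proc. London Math. Soc. **101**, 589 (2010).

[20] P. Nozières, J. Phys. I France **4**, 1275 (1994); A. Rosch and T. Kopp, Phys. Rev. Lett. **75**, 1988 (1995).

[21] K. A. Matveev, Phys. Rev. B **51**, 1743 (1995); A. Lamacraft, Phys. Rev. Lett. **101**, 225301 (2008).
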